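# Seifert forms and periodicity of knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which S-equivalence classes contain a periodic knot. For every period, every linking number with the axis and every quotient knot, the answer is given by explicit conditions on an isometry of the Blanchfield pairing. As an application we prove a converse to Naik's criterion: for an odd prime $q$ we describe, away from $q$, all linking forms of double branched covers of $q$-periodic knots with a given quotient. The criterion of Borodzik, Grabowski, Król and Marchwicka is sharp in this sense for $q=3,5,7,11$. For general $q$ there is exactly one further obstruction, which lies in a ray class group.

## 1. Introduction

A knot $K\subset S^3$ is *$m$-periodic* if it is invariant under a rotation of order $m\ge2$ whose axis misses $K$. Its image in the orbit space is the *quotient knot*. The linking number $\ell$ of $K$ with the axis is coprime to $m$, and we take it to be positive.

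Many classical periodicity tests depend only on the Seifert form. Murasugi's conditions [Mu] use the Alexander polynomial. Naik's criterion [N1, N2] uses the homology of cyclic branched covers, and its refinement by Borodzik, Grabowski, Król and Marchwicka [BGKM] uses their linking forms. See [Hi, Chapter 8] for further tests. All of these are necessary conditions. In the other direction, Davis and Livingston [DL1] realized the polynomials that satisfy Murasugi's conditions with $\ell=1$, and Ko and Song [KS] described the Seifert matrices of periodic knots in a basis adapted to the symmetry.

In this paper we find the complete list of restrictions that periodicity places on the S-equivalence class of a knot. The statement needs two definitions.

**Definition 1.1.** A *Seifert lattice* is a finitely generated free abelian group $L$ with a bilinear form $V$ such that $\omega=V-V^T$ is unimodular. Define $z\in\operatorname{End}L$ by $V(x,y)=\omega(zx,y)$, and put $w=z(1-z)$. The *Alexander module* is $A=L[w^{-1}]$, with $t=1-z^{-1}$. We identify $A\otimes\mathbb Q$ with the orthogonal summand of $L\otimes\mathbb Q$ on which $w$ is invertible. Then $\omega$ gives a $\mathbb Q$-valued form on $A$, and $(A,\omega)$ is called the *scalar form*.

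Isometries of scalar forms are required to commute with $t$. The scalar form of a knot is computed from any Seifert surface. It is equivalent to the Blanchfield pairing [Tr].

Let $G=\langle g\rangle$ be cyclic of order $m$ and let $\zeta=e^{2\pi i/m}$. Put $\delta_\ell=1+t+\dots+t^{\ell-1}$ and $D=\mathbb Z[t]/(\delta_\ell)$, with trivial $G$-action. After inverting $\ell$, the operator $z=(1-t)^{-1}$ acts on $D$.

Suppose $G$ acts on $(A,\omega)$ by isometries. Let $\nabla\in\mathbb Q[G][x^{\pm1/2}]$ be the element whose value at each character $\chi$ of $G$ is the determinant of
$$x^{1/2}z+x^{-1/2}(1-z)$$
on the $\chi$-eigenspace of $(A\oplus D)\otimes\mathbb C$.

**Definition 1.2.** An isometry $g$ of $(A,\omega)$ with $g^m=1$ is *admissible* for $(m,\ell)$ if the following hold.

- **(C)** For every prime $p\mid m$, with Sylow $p$-subgroup $P\subset G$, we have $\widehat H^0(P;A)=0$ and $H^1(P;A)\cong D/|P|D$ as $\mathbb Z[G][z]$-modules.
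- **(S)** For $0<j<m$, the Hermitian form $i\omega(x,\bar y)$ on $\ker(g-\zeta^j)\subset A\otimes\mathbb C$ has signature $\ell-1-2\lfloor j\ell/m\rfloor$.
- **(M)** The coefficients of $\nabla$ have denominators coprime to $m$.

We do not require $g$ to have order exactly $m$.

**Theorem 1.3.** *Let $K$ be a knot with scalar form $(A,\omega)$, and let $m\ge2$ and $\ell\ge1$ be coprime.*

*(a) $K$ is S-equivalent to an $m$-periodic knot with linking number $\ell$ if and only if $(A,\omega)$ has an admissible isometry $g$.*

*(b) The periodic knot can be chosen with a given quotient $J$ if and only if, for some admissible $g$, the fixed submodule $(A^g,\omega/m)$ is isometric to the scalar form of $J$.*

For prime periods the conditions simplify. We write $\doteq$ for equality up to units.

**Corollary 1.4.** *Let $m=q$ be prime. An isometry $g$ with $g^q=1$ is admissible if and only if it satisfies (S), every $g$-fixed element lies in $(1+g+\dots+g^{q-1})A$, and*
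$$\Delta_K\doteq(\Delta')^q\,\delta_\ell^{\,q-1}\pmod q.$$
*Here $\Delta'$ is the primitive integral multiple of the characteristic polynomial of $t$ on $A^g\otimes\mathbb Q$.*

*In particular, $K$ is S-equivalent to a $2$-periodic knot with unknotted quotient if and only if $\Delta_K\doteq\delta_\ell\pmod2$ for some odd $\ell$.*

The proof of Theorem 1.3 occupies Sections 2–8. Sections 2 and 3 contain algebraic preliminaries, and Section 4 proves necessity. That direction uses known ideas. Condition (C) comes from the Smith theory argument of [DL2], condition (M) is a form of the integrality of Murasugi's polynomial, and condition (S) comes from the Chevalley–Weil formula.

The main work is the converse. In Section 5 we lift an admissible isometry to a Seifert lattice. In Section 6 we show that certain changes of a Seifert form are realized by equivariant twisting. In Sections 7 and 8 we prove, first locally and then globally, that these changes stably produce every admissible lattice from that of a torus knot. Corollary 1.4 is proved in Section 9.

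Our application concerns the linking form on the double branched cover $\Sigma(K)$. For an odd prime $q$, let $T_J$ be the prime-to-$q$ part of the linking form of $\Sigma(J)$, multiplied by $q$.

**Theorem 1.5.** *Let $q$ be an odd prime, $J$ a knot, and $T$ a linking form of order coprime to $2q$. Then $T$ is the prime-to-$q$ part of the linking form of $\Sigma(K)$, for some $q$-periodic knot $K$ with quotient $J$, if and only if $T\cong T_J\perp T_1$, where $T_1$ has an isometry $g$ such that*

*(a) $g^q=1$ and $g$ has no non-zero fixed points;*

*(b) the order ideal of the resulting $\mathbb Z[e^{2\pi i/q}]$-module $T_1$ has a real generator congruent to $1$ modulo $2$.*

*Condition (b) follows from (a) for $q=3,5,7,11$, but not for $q=163$.*

These results go beyond the earlier ones in two ways.

- Theorem 1.3 implies every periodicity criterion for knots that depends only on the Seifert form. Section 11 shows that it is strictly stronger than all tests based on the Alexander module and the linking forms of cyclic branched covers.
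- The existence of an isometry as in Theorem 1.5(a) is what [BGKM, Theorem 1.3] expresses by ranks and signs. Theorem 1.5 says exactly how far that condition is from being sufficient.

If $A\otimes\mathbb Q$ is cyclic, for instance if $\Delta_K$ is square-free, the candidates for $g$ are among the finitely many $m$-th roots of unity in $\mathbb Q[t]/(\Delta_K)$. We do not give an algorithm for general $A$, and we do not treat links with several components.

## 2. Review of Seifert forms

We write $\mathbb Z_p$ for the $p$-adic integers, $X_p=X\otimes\mathbb Z_p$ and $X_{\mathbb Q}=X\otimes\mathbb Q$. Adjoints with respect to $\omega$ are marked by a star. The relation $\omega=V-V^T$ is equivalent to $z^*=1-z$.

**Theorem 2.1** (Trotter [Tr]; Naik and Stanford [NS]). *For two knots the following are equivalent: they are S-equivalent; their scalar forms are isometric; they are related by doubled-delta moves.*

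A *$G$-Seifert lattice* is a Seifert lattice with an action of $G$ preserving $V$. We use the same term over $\mathbb Z_p$. For a $G$-lattice $\Pi$, let $H(\Pi)=\Pi\oplus\Pi^*$ with
$$V((x,f),(x',f'))=f'(x).$$
Here $w=0$, so adding $H(\Pi)$ changes neither the scalar form nor the action on it.

**Lemma 2.2.** *For each prime $p$ there is a canonical splitting*
$$A_p=A^0\perp(A^+\oplus A^-).$$
*The summand $A^0$ is a unimodular $\mathbb Z_p$-lattice. The summands $A^\pm$ are mutually dual isotropic $\mathbb Q_p$-vector spaces, and they vanish for almost all $p$. The eigenvalues of $z$ on $A^+$, and of $1-z$ on $A^-$, are non-zero and have positive valuation.*

*Proof.* The ring $\mathbb Z_p[z]\subset\operatorname{End}L_p$ is a product of local rings. Hence $L_p=L^0\oplus L^+\oplus L^-$, where $w$ is invertible on $L^0$, the operator $z$ is topologically nilpotent on $L^+$, and $1-z$ is topologically nilpotent on $L^-$. Taking adjoints fixes the first projector and exchanges the other two.

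Now invert $w$. A power of $w$ is divisible by $p$ on $L^\pm$, so these summands become vector spaces. They become zero unless $p$ divides the product of the non-zero eigenvalues of $w$. ∎

In particular, a $p$-group of isometries has the same Tate cohomology in $A$ as in $A^0$.

## 3. The cohomological condition

Fix a prime $p\mid m$ and write $G=P\times C$. Let $h$ generate $P$, and put
$$R=\mathbb Z_p[G],\qquad S=\mathbb Z_p[P]/(1+h+\dots+h^{|P|-1}).$$
The group $C$ acts trivially on $S$.

We write $\dim_\chi$ for the multiplicity of a character $\chi$, using a fixed embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$. A function of $\chi$ is *$p$-balanced* if it depends only on $\chi|_C$. Projective $R$-modules are induced from $\mathbb Z_p[C]$-lattices. They are therefore determined by their characters, and a $\mathbb Q_p[G]$-module contains a full projective lattice exactly when its multiplicities are $p$-balanced.

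**Lemma 3.1.** *Let $X$ be an $R[z]$-module, free of finite rank over $\mathbb Z_p$, that satisfies (C) at $p$. There is an exact sequence of $R[z]$-modules*
$$0\to X\to\Pi\to D_p\to0$$
*with $\Pi$ projective over $R$. As an $R$-module, $X$ is the sum of $S^{\ell-1}$ and a projective module.*

*Proof.* Since $G$ acts trivially on $H^1(P;X)$, we have $H^1(G;X)=H^1(P;X)$. Thus
$$\operatorname{Ext}^1_R(D_p,X)=\operatorname{Hom}_{\mathbb Z_p}(D_p,D/|P|D).$$
Let $\Pi$ be the extension given by the quotient map. This map commutes with $z$, so the actions of $z$ on $X$ and $D_p$ extend to $\Pi$.

The connecting map $\widehat H^0(P;D_p)\to H^1(P;X)$ is an isomorphism, and $\widehat H^0(P;X)=H^1(P;D_p)=0$. Hence $\widehat H^*(P;\Pi)=0$. A lattice with this property is free over $\mathbb Z_p[P]$ (see [Br, VI.8]), and so it is projective over $R$.

The $C$-fixed part of $\Pi$ is a free $\mathbb Z_p[P]$-module mapping onto $\mathbb Z_p^{\ell-1}$. Choose a basis in which $\ell-1$ elements map to a basis and the rest map to zero. The last claim follows, because the augmentation ideal of $\mathbb Z_p[P]$ is isomorphic to $S$. ∎

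We call a $G$-Seifert lattice $L$ *admissible* if (C) and (S) hold with $L$ in place of $A$.

**Corollary 3.2.** *If $L$ is admissible, then $(L\oplus D)_{\mathbb Q}$ is free over $\mathbb Q[G]$, and $g$ is an admissible isometry of the scalar form of $L$.*

*Proof.* By Lemma 3.1 the multiplicities of $(L\oplus D)_{\mathbb Q}$ are $p$-balanced for every $p\mid m$, so they are constant.

Cohomology commutes with inverting $w$, which gives (C). The orthogonal complement of $A_{\mathbb Q}$ in $L_{\mathbb Q}$ is the sum of the generalized eigenspaces of $z$ for $0$ and $1$. These are isotropic and mutually dual, hence isomorphic as $\mathbb Q[G]$-modules. Together they contribute $0$ to each signature and $1$ to each determinant defining $\nabla$. This gives (S). It also shows that $\nabla$ is the determinant of $x^{1/2}z+x^{-1/2}(1-z)$ on the projective module $\Pi$, which gives (M). ∎

## 4. Seifert lattices of periodic knots

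A Seifert surface of a periodic knot is *good* if it is invariant and meets the axis transversely in exactly $\ell$ points. Good surfaces exist: take a Seifert surface of the quotient, remove oppositely signed intersections by tubing along the axis, and lift.

**Proposition 4.1.** *Let $F$ be a good surface. If $g$ is the appropriate one of the rotations by $\pm2\pi/m$, then $L=H_1(F)$ is admissible. Moreover, $(L^g,V/m)$ is the Seifert lattice of $F/G$.*

*Proof.* Let $\widetilde X$ be the infinite cyclic cover of the knot exterior. Lift the action so that it fixes a point over the axis. It then commutes with $t$ and preserves each lift of $F$, so the usual isomorphism $A\cong H_1(\widetilde X)$ is equivariant. The fixed set $Z$ consists of $\ell$ lines, permuted cyclically by $t$, and the action is free elsewhere.

The only non-zero homology group of $(\widetilde X,Z)$ is $H_1$. The chain complex of this pair is finite-dimensional and free over $\mathbb Z[G]$, so this group has zero Tate cohomology. The sequence
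$$0\to A\to H_1(\widetilde X,Z)\to\widetilde H_0(Z)\cong D\to0$$
now gives (C) for $A$.

The same argument for $F$ and its fixed points shows that $\widehat H^0(P;L)=0$ and $|H^1(P;L)|=|P|^{\ell-1}$. A finite module surjects onto its localization. Comparing orders, we see that $H^1(P;L)\to H^1(P;A)$ is an isomorphism. Thus $L$ satisfies (C).

Cap off $F$ with a disc and choose an invariant complex structure. The closed surface has $\ell$ fixed points with equal rotation angles, and one further fixed point. Let $\gamma$ be the genus of $F/G$. By the Chevalley–Weil formula [CW], after possibly inverting $g$, the holomorphic differentials with eigenvalue $\zeta^j$, for $0<j<m$, form a space of dimension
$$\gamma-1+j\ell/m+\{-j\ell/m\}=\gamma+\lfloor j\ell/m\rfloor.$$
The antiholomorphic ones form a space of dimension $\gamma+\ell-1-\lfloor j\ell/m\rfloor$. The Hermitian intersection form is definite on these two spaces, with opposite signs. This proves (S) up to an overall sign, and inverting $g$ reverses that sign.

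Finally, the transfer $H_1(F/G)\to L$ multiplies Seifert forms by $m$. Since there is a fixed point, $L\to H_1(F/G)$ is onto. Hence the image of the transfer is $(1+g+\dots+g^{m-1})L$. This equals $L^g$, because (C) implies $\widehat H^0(G;L)=0$. ∎

With Corollary 3.2, this proves necessity in both parts of Theorem 1.3.

## 5. Lifting an isometry to a lattice

**Proposition 5.1.** *Every admissible isometry of a scalar form is induced by an admissible $G$-Seifert lattice.*

The difficulty lies in the summands $A^\pm$ of Lemma 2.2, which we must obtain from projective lattices. Fix $p\mid m$. Let $\mathfrak M$ be the maximal order of $\mathbb Q_p[G]$ and let $\mathfrak m$ be its radical. Determinants over $\mathbb Q_p[G]$ are taken in each field factor separately.

**Lemma 5.2.** *If $g$ is admissible, then $\dim_\chi A^+-\dim_\chi A^-$ is $p$-balanced and $\det(1-yz\mid A^+)\in R[y]$.*

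*Proof.* Write $\nabla=\nabla^0F$, where $\nabla^0$ comes from $A^0\oplus D_p$ and $F$ comes from $A^+\oplus A^-$. Then
$$\chi(F)=x^{(\dim_\chi A^--\dim_\chi A^+)/2}\,\chi\big(F^+(x)F^-(x^{-1})\big),\tag{5.3}$$
where
$$F^+(x)=\det(1+(x-1)z\mid A^+),\qquad F^-(x)=\det(1+(x-1)(1-z)\mid A^-).$$
Both $F^+$ and $F^-$ lie in $1+\mathfrak m[x]$.

By Lemma 3.1, $\nabla^0$ has coefficients in $R$. As $\nabla^0(1)=1$, it is non-zero over every residue field of $R$. Using a composition series of $\mathfrak M/R$, we see that multiplication by $\nabla^0$ is injective on $(\mathfrak M/R)[x^{\pm1/2}]$. Hence (M) implies that $F$ has coefficients in $R$.

Characters that agree on $C$ are congruent modulo the maximal ideal. Therefore the exponent of $x$ in (5.3) is $p$-balanced, and $F^+(x)F^-(x^{-1})$ has coefficients in $R$.

For $k\ge\deg F^-$, apply Weierstrass preparation to $x^kF^+(x)F^-(x^{-1})$ over each local factor of $R$. By uniqueness of the preparation over $\mathfrak M$, the unit factor is $F^-(0)F^+(x)$. This polynomial therefore lies in $R[x]$. Setting $x=1$ shows that $F^-(0)$ is a unit of $R$, so $F^+\in R[x]$. It remains to substitute $x=1-y$. ∎

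The next lemma is a variant of Higman's linearization trick.

**Lemma 5.4.** *There is a free $R$-module $\Phi$ with an endomorphism $z$ such that $\Phi_{\mathbb Q}\cong A^+\oplus N$, where $z$ is nilpotent on $N$.*

*Proof.* Let $y$ act as $z^{-1}$. The rational canonical form gives
$$A^+\cong\bigoplus_{i=1}^k\mathbb Q_p[G][y]/(f_i),\qquad f_i\in1+y\mathfrak m[y].$$
By Lemma 5.2 the product $f=f_1\cdots f_k$ lies in $R[y]$.

Choose $s\ge1$ with $p^s\mathfrak M\subset R$. The $f_i$ are units in $(\mathfrak M/p^s)[y]$, and a diagonal matrix of determinant one is a product of elementary matrices. Lifting these, we find $U(y)\in SL_k(\mathfrak M[y])$ with
$$B(y):=U(y)\operatorname{diag}(f_1,\dots,f_k)\equiv\operatorname{diag}(f,1,\dots,1)\pmod{p^s}.$$
Replacing $U(y)$ by $U(0)^{-1}U(y)$, we may assume $B(0)=I$. Then $B=I+B_1y+\dots+B_ey^e$, with each $B_i$ a matrix over $R$.

Let $\Phi$ be the cokernel of $z^eI+z^{e-1}B_1+\dots+B_e$ on $R[z]^k$. It is free over $R$, and $\Phi_{\mathbb Q}[z^{-1}]\cong A^+$. ∎

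*Proof of Proposition 5.1.* Put $a_\chi=\dim_\chi(A\oplus D)_{\mathbb Q}$. All the $a_\chi$ are congruent to $\ell-1$ modulo $2$. For $\chi\ne1$ this follows from (S), and for $\chi=1$ it holds because $A^g_{\mathbb Q}$ is symplectic.

Choose a large integer $c$ of this parity. Let $N_1$ be the $\mathbb Q[G]$-module with multiplicities $(c-a_\chi)/2$, with $z=0$. For $p\mid m$, the multiplicities of $A^+\oplus(N_1)_p$ are
$$\tfrac12\big(c-\dim_\chi(A^0\oplus D_p)+\dim_\chi A^+-\dim_\chi A^-\big).$$
They are $p$-balanced by Lemmas 3.1 and 5.2.

Let $N_2$ be a sum of modules $\mathbb Q[G][z]/(z^i)$, so large that for each $p\mid m$ the module $N$ of Lemma 5.4 is a summand of $(N_2)_p$. Put $W=N_1\oplus N_2$. For $p\mid m$ we obtain
$$A^+\oplus W_p\cong\Phi_{\mathbb Q}\oplus N',$$
where $z$ is nilpotent on $N'$ and the multiplicities of $N'$ are $p$-balanced.

A projective lattice in $N'$ is preserved by $p^kz$ for large $k$. By Jordan normal form, $(N',p^kz)\cong(N',z)$. Hence $A^+\oplus W_p$ contains a full $z$-invariant projective lattice $L^+$. For $p\nmid m$ let $L^+$ be any full lattice invariant under $G$ and $z$. For almost all $p$ we take it to be the completion of one fixed lattice in $W$.

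Give $W\oplus W^*$ the standard symplectic form, and extend $z$ so that $z^*=1-z$. Let $L^-\subset A^-\oplus W_p^*$ be dual to $L^+$. There is a lattice $L\subset A_{\mathbb Q}\perp(W\oplus W^*)$ with completions
$$L_p=A^0\perp(L^+\oplus L^-).$$
It is unimodular and invariant under $G$ and $z$. The equality $L[w^{-1}]=A$ holds because it holds at every prime. Condition (C) holds since $L^\pm$ are projective. Condition (S) holds since $W\oplus W^*$ contributes no signature. ∎

## 6. Equivariant twisting

The *norm* of a bilinear form $b$ on a $G$-lattice is $\sum_{u\in G}u^*b$.

**Definition 6.1.** A *twist equivalence* of $G$-Seifert lattices, over $\mathbb Z$ or $\mathbb Z_p$, is a $G$-isomorphism $\alpha\colon L\to L'$ such that $\alpha^*V'-V$ is the norm of a symmetric form.

A twist equivalence preserves $\omega$.

**Lemma 6.2.** *Suppose $L$ is the lattice of a good surface. Then so is $L\perp H(\mathbb Z[G])$, and so is every lattice twist equivalent to $L$, with the same $m$ and $\ell$.*

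*Proof.* For the first claim, add a trivial pair of bands to $F/G$ in a small ball.

Every symmetric form is a signed sum of forms $f\otimes f$ with $f\in L^*$. It therefore suffices to add or subtract the norm of one such form.

Choose disjoint proper arcs cutting $F/G$ into discs, each containing at most one branch point. Their lifts generate $H_1(F,\partial F)\cong L^*$. Each lifted arc is the intersection of $F$ with a thin transverse disc, and linking with the boundary of that disc gives the corresponding functional. Using parallel copies, represent $f$ by oriented discs with disjoint projections.

The complement of $F$, the axis and all translates of these discs is connected. Join the discs by thin bands in this complement, in general position. We obtain a disc whose $m$ translates are disjoint and miss the axis. Its boundary $\eta$ misses $F$ and satisfies $\operatorname{lk}(\eta,\cdot)=f$.

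Perform a full twist of the same sign along each translate. The new surface is good. The twist along the first disc changes $V$ by $\pm f\otimes f$, so the total change is plus or minus its norm. ∎

**Lemma 6.3.** *Suppose the quotient of a periodic knot $K$ is S-equivalent to $J$. Then $K$ is S-equivalent to a periodic knot with quotient $J$ and the same $m$ and $\ell$.*

*Proof.* By Theorem 2.1, the quotient is changed into $J$ by doubled-delta moves. Each move takes place in a ball meeting the knot in a trivial tangle. Such a ball is a regular neighbourhood of the union of its strands and a tree. We can thus isotope the axis out of the ball without crossing the knot. The move then leaves the axis unknotted, preserves $\ell$, and lifts to $m$ doubled-delta moves. ∎

## 7. Twist equivalence over the $p$-adic integers

An invariant bilinear form $b$ is a $G$-map from a lattice to a dual lattice. If this map factors through a projective module, then $b$ is a norm. In that case $b+b^T$ is the norm of a symmetric form. We use this observation several times.

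The first lemma follows Wall's method of reduction modulo the radical [Wal].

**Lemma 7.1.** *Let $p$ be any prime. Two $G$-Seifert lattices over $\mathbb Z_p$ with isomorphic projective underlying modules are twist equivalent.*

*Proof.* Let $\mathfrak r$ be the radical of $R=\mathbb Z_p[G]$. Encode $V$ by the sesquilinear form $v(x,y)=\sum_{u\in G}V(x,uy)u$. Transposition corresponds to $v^\dagger(x,y)=\overline{v(y,x)}$, and $\theta=v-v^\dagger$ is nonsingular. Within a twist equivalence class we may add $b+b^\dagger$ for any sesquilinear $b$. We may also add $f(x)\overline{f(y)}$ for any $R$-linear functional $f$.

The ring $R/\mathfrak r$ is a product of finite fields. Over its factors, $\theta$ is an alternating form, a skew-Hermitian form for a non-trivial involution, or a pairing between two exchanged factors. In each case it is determined by rank. We may therefore assume that $v'-v$ is Hermitian modulo $\mathfrak r$.

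A Hermitian form can be written as $b+b^\dagger$ whenever $a+\bar a=1$ is solvable. The only exception is the factor $\mathbb F_2$ belonging to the trivial character. There a symmetric form is the sum of an alternating form and a form $f\otimes f$. Lifting these corrections, we arrange that $v'\equiv v\pmod{\mathfrak r}$.

Suppose $v'-v$ has values in $\mathfrak r^k$. Write $(v'-v)(x,y)=\theta(ux,y)$, where $u\equiv0\pmod{\mathfrak r^k}$, and put $b(x,y)=v(x,uy)$. Then
$$(1+u)^*v-(b+b^\dagger)\equiv v'\pmod{\mathfrak r^{2k}},$$
where $(1+u)^*v$ is the pullback. Thus $v'$ is a limit of forms twist equivalent to $v$. The set of such forms is compact, so it contains $v'$. ∎

**Proposition 7.2.** *Let $L$ and $L'$ be admissible for $(m,\ell)$, with $L_{\mathbb Q}\cong L'_{\mathbb Q}$ as $G$-modules. Then $L_p$ and $L'_p$ are twist equivalent for every prime $p$.*

*Proof.* By Lemma 7.1 we may assume $p\mid m$. We use the notation of Section 3 and put $\pi=1-h\in S$.

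*Step 1: removing the projective part.* Lemma 3.1 gives $L_p\cong S^{\ell-1}\oplus Y$ with $Y$ projective. Neither $S^{\ell-1}$ nor its dual has a projective summand. By the Krull–Schmidt theorem, the component $Y\to Y^*$ of the isomorphism $\omega\colon L_p\to L_p^*$ is invertible. Hence
$$L_p=X\oplus Y,\qquad X=Y^\perp\cong S^{\ell-1}.$$
The cross terms of $V$ have the form $b+b^T$, where $b$ factors through $Y$. We may therefore discard them.

Split $L'_p=X'\oplus Y'$ in the same way. The modules $Y$ and $Y'$ have equal characters, so Lemma 7.1 applies to them. It remains to compare $X$ and $X'$.

*Step 2: normalizing $z$.* From now on $z$ denotes the operator of $V|_X$. It induces the original action on
$$X/\pi X\cong H^1(P;L_p)\cong D/|P|D.$$
We have $D_p=\mathbb Z_p[z]/(d)$ with $d(z)=z^\ell-(z-1)^\ell$. This polynomial is separable modulo $p$, and $d(1-z)=\pm d(z)$.

The endomorphism $d(z)$ of $X$ lies in $\pi\operatorname{End}_SX$, so it is topologically nilpotent. By Hensel's lemma, $d$ has a unique root $z_1$ in $\mathbb Z_p[z]\subset\operatorname{End}X$ that is congruent to $z$ modulo $d(z)$. Uniqueness gives $z_1^*=1-z_1$.

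Put $u=z_1-z$, so that $u^*=-u$. For $b(x,y)=\omega(zux,y)$ we compute
$$(b+b^T)(x,y)=\omega(zux,y)+\omega((1-z)ux,y)=\omega(ux,y).$$
Multiplication by $\pi$ on $S$ factors through $\mathbb Z_p[P]$, and $\pi$ divides $u$. Hence $b$ is a norm, and replacing $z$ by $z_1$ is a twist equivalence.

Now $X$ is a module over $\Gamma=S\otimes_{\mathbb Z_p}D_p$. It is cyclic by Nakayama's lemma, and comparing ranks gives $X\cong\Gamma$. The same holds for $X'$.

*Step 3: comparing the forms.* Give $\Gamma$ the involution $\bar h=h^{-1}$, $\bar z=1-z$. Identifying both $X$ and $X'$ with $\Gamma$, we have $\omega'(x,y)=\omega(cx,y)$ for a unit $c=\bar c$. It suffices to write $c=a\bar a$, since multiplication by $a$ then identifies the Seifert forms.

For $e=\bar e$ we have $(1+ze)\overline{(1+ze)}=1+e+z\bar ze^2$. By successive approximation, it is enough to solve $c=a\bar a$ in
$$\Gamma/\operatorname{rad}\Gamma=\mathbb F_p[t]/(\delta_\ell).$$
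The equation is solvable in every field factor with non-trivial involution, and in every pair of exchanged factors. The only other possible factor is $t=-1$. It occurs when $\ell$ is even, in which case $p$ is odd. We must show that the component $c_{-1}\in\mathbb F_p^\times$ is a square.

*Step 4: reciprocity.* Consider the factor $E=\mathbb Q(e^{2\pi i/p})$ of $\mathbb Q[G]$, with maximal real subfield $E^+$. The $E$-components of $L_{\mathbb Q}$ and $L'_{\mathbb Q}$ are skew-Hermitian spaces of equal dimension. Let $\rho\in(E^+)^\times$ be the ratio of their determinants.

By (S), $\rho$ is totally positive. At a prime $r\ne p$, the subgroup of $G$ of elements of order coprime to $r$ acts non-trivially on $E$. So the $E$-components lie in the projective parts of $L_r$ and $L'_r$, which are isometric by Lemma 7.1 and Step 1. Thus $\rho$ is a local norm from $E$ at all places not over $p$. There is only one place of $E^+$ over $p$, so by Hilbert reciprocity $\rho$ is a norm there too.

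At that place, $\rho$ is represented by the determinant of $c$ on $\mathbb Z_p[e^{2\pi i/p}]\otimes D_p$. This determinant is a unit. It is a norm from a ramified quadratic extension, so its residue is a square.

The residue is the algebra norm of $c$ from $\mathbb F_p[t]/(\delta_\ell)$ to $\mathbb F_p$. The factors other than $t=-1$ contribute a square, because $c=a\bar a$ on them. Hence $c_{-1}$ is a square. ∎

## 8. Twist equivalence over the integers

Locally equivalent lattices may differ by an ideal class. We remove this difference by adding $H(\Pi)$ for a suitable projective module $\Pi$.

**Theorem 8.1.** *For every admissible lattice $L$ there is a projective $\mathbb Z[G]$-module $\Pi$ such that $L\perp H(\Pi)$ is the lattice of a good surface.*

*Proof.* Let $M$ be the lattice of a good surface for the torus knot $T(m,\ell)$. It is admissible by Proposition 4.1. By Corollary 3.2, the characters of $L$ and $M$ differ by a multiple of the regular character. The multiple is even, because the fixed subspaces are symplectic. After adding copies of $H(\mathbb Z[G])$, we may assume that the characters agree.

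Proposition 7.2 gives twist equivalences $\alpha_p\colon L_p\to M_p$, and the signatures agree by (S). The Hasse principle for Hermitian forms [Sch, Chapter 10] gives a $G$-isomorphism $\beta\colon L_{\mathbb Q}\to M_{\mathbb Q}$ preserving $\omega$. For $p\nmid m$, every invariant symmetric form over $\mathbb Z_p$ is the norm of a symmetric form. We may therefore take $\alpha_p=\beta$ for almost all $p$.

The determinant $e_p\in\mathbb Q_p[G]^\times$ of $\alpha_p\beta^{-1}$ satisfies $e_p\bar e_p=1$. It equals $1$ on the symplectic components, where $g=\pm1$. By Hilbert's Theorem 90 we can write $e_p=\bar a_p/a_p$, with $a_p=1$ for almost all $p$.

Let $\Pi\subset\mathbb Q[G]$ be the projective lattice with $\Pi_p=a_p^{-1}\mathbb Z_p[G]$. Multiplication by $a_p$ induces an isomorphism of Seifert lattices $H(\Pi)_p\to H(\mathbb Z[G])_p$ of determinant $a_p/\bar a_p$. Replace $L$ by $L\perp H(\Pi)$ and $M$ by $M\perp H(\mathbb Z[G])$. Extend $\alpha_p$ by this isomorphism and $\beta$ by the identity. Now every $u_p=\alpha_p\beta^{-1}$ has determinant one.

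The group of $G$-automorphisms of $(M_{\mathbb Q},\omega)$ of determinant one is a product of symplectic and special unitary groups. Each factor is simply connected, and it is isotropic because of the summand $H(\mathbb Z[G])$. By strong approximation [PR, Theorem 7.12], the rational points are dense in the finite adelic points. Hence there is a rational $\gamma$ such that, for every $p$, the map $\gamma u_p^{-1}$ preserves $M_p$ and is the identity modulo $m$.

The map $\alpha=\gamma\beta=(\gamma u_p^{-1})\alpha_p$ takes $L$ onto $M$, and $\alpha^*V_M-V_L$ is symmetric and invariant. Over $\mathbb Z_p$ it differs from $\alpha_p^*V_M-V_L$ by $m$ times an invariant symmetric form. It is therefore the norm of a symmetric form at every prime. So its class in the finite group $\widehat H^0(G;\operatorname{Sym}L)$ vanishes, where $\operatorname{Sym}L$ is the lattice of symmetric forms.

Thus $\alpha$ is a twist equivalence, and Lemma 6.2 finishes the proof. ∎

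*Proof of Theorem 1.3.* Necessity was proved in Section 4. Given an admissible $g$, Proposition 5.1 and Theorem 8.1 produce a periodic knot with linking number $\ell$ and scalar form $(A,\omega)$, on which the rotation acts by $g$. It is S-equivalent to $K$ by Theorem 2.1. By Proposition 4.1 its quotient has scalar form $(A^g,\omega/m)$, so Lemma 6.3 gives (b). ∎

## 9. Prime periods

*Proof of Corollary 1.4.* We first show that (C) implies (M). Take $p=q$ in the proof of Lemma 5.2. The factor $\nabla^0$ has coefficients in $R$ by (C). Since $\chi$ and $\bar\chi$ are conjugate over $\mathbb Q_q$, we have $\dim_\chi A^+=\dim_\chi A^-$. Hence (5.3) gives $F\equiv1\pmod{\mathfrak m}$. For a group of order $q$ we have $\mathfrak m\subset R$, and (M) follows.

Next put $X=A^0$. In the Grothendieck group of finite $\mathbb Z_q[t^{\pm1}]$-modules,
$$[X/qX]-q[X^g/qX^g]=(q-1)\big([H^1(G;X)]-[\widehat H^0(G;X)]\big).$$
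This is immediate for the trivial module $X^g$ and for the $\mathbb Z_q[\zeta]$-lattice $X/X^g$. The general case follows from the long exact sequence.

The modules $X/qX$ and $X^g/qX^g$ have orders $\Delta_K$ and $\Delta'$ modulo $q$. The condition on fixed elements says that $\widehat H^0(G;A)=0$. Given this, the congruence says exactly that $H^1(G;A)$ has order $\delta_\ell$ over $\mathbb F_q[t^{\pm1}]$. As $\delta_\ell$ is square-free modulo $q$, this is equivalent to (C).

For the last assertion take $g=-1$. Both sides of (S) are then zero. ∎

## 10. Linking forms on the double branched cover

In this section $m=q$ is an odd prime. Put $\mathcal O=\mathbb Z[\zeta]$ and $\mathcal O^+=\mathbb Z[\zeta+\zeta^{-1}]$. For $q\nmid k$, the element
$$\eta_k=\frac{\zeta^k-\zeta^{-k}}{\zeta^k+\zeta^{-k}}$$
generates the ideal $(1-\zeta)$, is purely imaginary, and is congruent to $1$ modulo $2$. The real unit $\eta_k/\eta_1$ is congruent to $k$ modulo $1-\zeta$.

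Recall that $V+V^T$ presents the linking form of the double branched cover. A $G$-Seifert lattice $L$ splits over $\mathbb Z[1/q]$ as $L^g\perp L_1$, where $L_1=\ker(1+g+\dots+g^{q-1})$.

*Proof of Theorem 1.5. Necessity.* Let $L$ be the lattice of a good surface. By Proposition 4.1, $L^g$ contributes $T_J$. The rest, $T_1$, is the prime-to-$q$ part of $L_1/(2z-1)L_1$, and it satisfies (a).

The determinant of $2z-1$ over $\mathcal O$ is congruent to $1$ modulo $2$. It is real or purely imaginary, because $(2z-1)^*=-(2z-1)$. Dividing it by a power of $\eta_1$ gives a generator $\alpha\equiv1\pmod2$ of the order ideal of $T_1$, with $\bar\alpha=\pm\alpha$. Since $\bar\alpha\equiv\alpha\not\equiv0\pmod{1-\zeta}$, the sign is positive.

*Sufficiency.* An invariant linking form on an $\mathcal O$-module of order coprime to $q$ is the trace of a Hermitian form. Away from $q$ the extension $\mathcal O/\mathcal O^+$ is unramified, so locally such forms diagonalize and all real units are norms. Hence the form is determined by the module, and
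$$T_1\cong\bigoplus_{i=1}^r\mathcal O/\mathfrak a_i\mathcal O,\qquad\mathfrak a_i\subset\mathcal O^+,\qquad\prod\mathfrak a_i=(\alpha),$$
where $\alpha$ is the generator in (b).

Let $V_J$ be a Seifert matrix of $J$, and write $\det(V_J+V_J^T)=q^kd$ with $q\nmid d$. Multiplying $\alpha$ by a suitable $\eta_j/\eta_1$, we arrange that $\alpha\equiv d\pmod{2(1-\zeta)}$. Put
$$y=\frac{(1-\zeta)(\alpha/d-1)}{2(2-\zeta-\zeta^{-1})}.$$
At the primes over $2q$, this element is integral and divisible by $1-\zeta$. It satisfies $1+2(y+\bar y)=\alpha/d$.

Consider the matrices
$$V_0=V_J\perp\begin{pmatrix}1&1\\0&0\end{pmatrix}\perp\begin{pmatrix}0&1\\0&0\end{pmatrix}^{\perp r},$$
$$Q_1=(V_J+V_J^T)\perp\begin{pmatrix}2&1+2y\\1+2\bar y&2y\bar y\end{pmatrix}\perp\begin{pmatrix}0&1\\1&0\end{pmatrix}^{\perp r}.$$
Let $n$ be their size. The matrix $V_0$ is S-equivalent to $V_J$. The Hermitian matrix $Q_1$ has determinant $\pm q^k\alpha$. At the primes over $2q$ it is congruent to $V_0+V_0^T$ modulo $2(1-\zeta)$.

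For each rational prime $p\nmid2q$ that divides $d\,|T_1|$, choose a diagonal matrix over $\mathcal O_p^+$ with determinant $\det Q_1$, whose entries generate $\mathfrak a_1,\dots,\mathfrak a_r,1,\dots,1$. Local Hermitian spaces are classified by rank and determinant. Hence this matrix equals $\gamma_p^\dagger Q_1\gamma_p$ for some $\gamma_p$, where $\dagger$ denotes the conjugate transpose. The determinant of $\gamma_p$ has norm one, so after rescaling the first column we may assume $\det\gamma_p=1$.

Strong approximation gives $\gamma\in SL_n(\mathbb Q(\zeta))$ that lies in $\gamma_pSL_n(\mathcal O_p)$ at these primes, is integral at all others, and is congruent to $I$ modulo $2q$. Then $Q=\gamma^\dagger Q_1\gamma$ is integral, and the prime-to-$q$ part of its cokernel is $T_1$. Moreover $Q\equiv V_0+V_0^T\pmod{2(1-\zeta)}$.

The matrix $V_1=\frac12(Q+V_0-V_0^T)$ is therefore integral and congruent to $V_0$ modulo $1-\zeta$. So there is a matrix $\mathcal V$ over $\mathbb Z[G]$ that specializes to $V_0$ at $g=1$ and to $V_1$ at $g=\zeta$. It satisfies
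$$\mathcal V-\mathcal V^\dagger=V_0-V_0^T.$$
Taking the coefficient of $1$ in $x^T\mathcal V\bar y$ defines a $G$-Seifert lattice on $\mathbb Z[G]^n$. It is free and all its eigenspace signatures vanish, so it is admissible for $\ell=1$. Its fixed part has form $qV_0$.

Theorem 8.1 and Lemma 6.3 give a $q$-periodic knot with quotient $J$ in the S-equivalence class of this lattice. The prime-to-$q$ part of its linking form is $T_J\perp T_1$.

*The last assertion.* For $q=3,5,7,11$ the ring $\mathcal O^+$ is a principal ideal domain, and $\mathcal O^+/2$ is a field with $2,4,8,32$ elements respectively. In the last three cases its multiplicative group has prime order, so it is generated by the unit $\zeta+\zeta^{-1}$. Thus every ideal coprime to $2$ has a generator congruent to $1$ modulo $2$.

For $q=163$ the class number of $\mathcal O^+$ is even [Was]. Choose a non-principal prime $\mathfrak p\nmid2q$ of degree one, and give $T_1=\mathcal O/\mathfrak p\mathcal O$ an invariant linking form. Then (a) holds. For any isometry satisfying (a), the order ideal is a Galois conjugate of $\mathfrak p\mathcal O$, so (b) fails. ∎

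## 11. Examples. Knots $7_1$ and $5_2$

**Example 11.1.** The knot $7_1=T(7,2)$ has period $7$ with $\ell=2$. Its Seifert lattice and its Alexander module are both $\mathbb Z[\zeta]$, where $\zeta$ acts as the rotation $g$. By (S), the Hermitian form is positive on the $\zeta^j$-eigenspace exactly for $j\in\{1,2,3\}$.

Let $u=g^2+g^{-2}$, and let $K$ be a knot with Seifert form $V(ux,y)$. The real unit $u$ is a local norm at every finite prime. This is automatic away from $7$, and at $7$ it holds because $u\equiv2\equiv3^2$. Hence the Seifert forms of $K$ and $7_1$ are congruent over every $\mathbb Z_p$. The two knots have the same Alexander module, and isometric linking forms on all cyclic branched covers.

Nevertheless, $K$ is not S-equivalent to a $7$-periodic knot. By (C), an admissible isometry must be a non-trivial power of $g$, and $\ell$ must be $2$. For $K$ the positive eigenspaces of $g$ are those with $j\in\{3,5,6\}$. This set is invariant under multiplication by $2$ modulo $7$, while $\{1,2,3\}$ is not. So no power of $g$ satisfies (S).

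**Example 11.2.** Condition (M) cannot be omitted for composite periods. Take the knot $5_2$, with $\Delta=2t^2-3t+2$, and let $m=4$. Here $A_{\mathbb Q}=\mathbb Q(\sqrt{-7})$, so $g=\pm1$. Since $A/2A=0$, condition (C) holds exactly for $\ell=1$, and then (S) holds as well. However,
$$\nabla=1+2e\,(x-2+x^{-1}),$$
where $e\in\mathbb Q[G]$ is an idempotent with coefficients $\pm\frac14$. Thus (M) fails.
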